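\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\mathbf e}

\begin{document}

\title{The Monodromy Transition in Bicycle Dynamics via a Scalar Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Li, Wei, Zhang and Zhou on a bicycle of
length $R$ whose front wheel follows a star-shaped closed curve of area $\A$.
The monodromy is hyperbolic below a critical length and elliptic above it,
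where the rotation number satisfies $\rho'(R)\le-\A/(\pi R^3)$.
If the ride starts and ends at the centre of the star, then the angle through
which the frame turns increases with $1/R$, for every initial direction.
All three types of monodromy can be read off from the maximum of this angle.
The tools are a scalar linear differential equation and the Cauchy--Schwarz
inequality.
\end{abstract}

\section{Introduction}

A planar bicycle is modelled by a moving segment of length $R$. Its front end
follows a prescribed curve $\Gamma$, the \emph{front track}, and its rear end
$\gamma$ is not allowed to skid:
\begin{align}
 &|\gamma(t)-\Gamma(t)|=R,\label{BC1}\\
 &\gamma'(t)\ \text{is a real multiple of}\ \gamma(t)-\Gamma(t).\label{BC2}
\end{align}

When $\Gamma$ is closed, one lap takes the initial direction of the segment to
a final one. Foote~\cite{F98} showed that this circle map, the
\emph{monodromy}, is a M\"obius transformation. For its geometry and its
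relation to the hatchet planimeter, see Levi--Tabachnikov~\cite{LT09},
Foote--Levi--Tabachnikov~\cite{FLT13} and
Bor--Levi--Perline--Tabachnikov~\cite{BLPT20}.

Two conjectures concern the dependence on $R$ for strictly convex $\Gamma$.
Wei and Zhang~\cite{WZ22} conjectured that the rotation number $\rho(R)$ has a
single plateau and is monotone beyond it.
Bor, Hern\'andez-Lamoneda and Tabachnikov~\cite{BHT24} conjectured that the
monodromy changes from hyperbolic to elliptic at a single length.
Li, Wei, Zhang and Zhou~\cite{LWZZ25} proved both statements for all $C^2$
star-shaped curves, and theirs is the only earlier proof we know. It rests on a
formula for $\rho'(R)$, derived in the Lie algebra $\mathfrak{su}(1,1)$ and
valid at elliptic lengths. Three further arguments are then needed: a
curvature estimate for small $R$, a Magnus expansion for large $R$, and a
perturbation of the curve by small bumps that excludes parabolic lengths inside
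the plateau.

Here we differentiate the angle of the frame instead of the rotation number.
The resulting identity is scalar and holds at every length, whatever the type
of the monodromy. The Lie algebra and all three further arguments then become
unnecessary. We prove the following.
\begin{itemize}
\item For a star-shaped track, ridden from its centre and back, the lifted
monodromy is pointwise increasing in $1/R$ ({\bf Lemma~\ref{variation}}), and
one direction always turns by less than $2\pi$ ({\bf Lemma~\ref{barrier}}).
\item Consequently there is a single transition length, beyond which
$\rho'(R)\le-\A/(\pi R^3)$ ({\bf Theorem~\ref{main}} and
{\bf Corollary~\ref{coincide}}). This is the full main theorem of
\cite{LWZZ25}, and the track only needs to be piecewise $C^1$.
\end{itemize}

Several ingredients have earlier sources. The role of the areal velocity is due
to \cite{LWZZ25}, and Lemma~\ref{variation} is a scalar, pointwise counterpart
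of an integration by parts in Section~4 of that paper. For strictly convex
curves, its Section~3 also uses a comparison argument, applied to the steering
angle. Comparison of angle equations itself goes back to Sturm and Pr\"ufer.
Starting from an interior point is the way Prytz and Hill recommended using the
planimeter; see \cite[\S\S1,\,3]{F98}. Computing the derivative of a rotation
number as an average is a method of Brunovsk\'y~\cite{B74} and
Herman~\cite{H77}, and the lower bound in Proposition~\ref{rate} is analogous
to the inequality of Moser and Deift--Simon for Schr\"odinger
operators~\cite{DS83}. No result of these papers is assumed below.

\section{The bicycle equation and its monodromy}

\subsection{Equation of the frame}
Identify $\R^2$ with $\C$, and write $p\cdot q=\operatorname{Re}(\bar pq)$ and
$p\wedge q=\operatorname{Im}(\bar pq)$. A \emph{track} is a continuous,
piecewise $C^1$ curve $\Gamma:[0,L]\to\C$. Put $\lambda=1/R$ and
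$\gamma=\Gamma+Re^{i\theta}$. Then \eqref{BC2} reads
$\gamma'\wedge e^{i\theta}=0$, that is,
\begin{equation}\label{ode}
 \theta'=\lambda\,\Gamma'(t)\wedge e^{i\theta}=:F(t,\theta).
\end{equation}
We also allow $\lambda=0$. Let $\theta_\lambda(t,x)$ be the solution with
initial value $x\in\R$, and set
\[
 P_\lambda(x)=\theta_\lambda(L,x).
\]
By the standard theorem on dependence on parameters, applied on each $C^1$
piece, $\theta_\lambda(t,x)$ is real analytic in $(\lambda,x)$. Moreover
$\partial_x\theta_\lambda>0$ and
$\theta_\lambda(t,x+2\pi)=\theta_\lambda(t,x)+2\pi$. Running the track
backwards replaces $P_\lambda$ by its inverse.

\subsection{Rotation number and the two invariants}
For a closed track, the \emph{rotation number} is
\[
 \rho(R)=\tau(\lambda)=\lim_{n\to\infty}\frac{P_\lambda^n(x)-x}{2\pi n}.
\]
The limit exists and is independent of $x$ \cite[\S11.1]{KH95}. The
\emph{areal velocity} and the \emph{signed area} are
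\[
 a(t)=\Gamma(t)\wedge\Gamma'(t),\qquad \A=\frac12\int_0^L a(t)\,dt .
\]
If $\Gamma$ is a regular $C^1$ closed curve, let $\omega$ be its rotation
index, the winding number of $\Gamma'$. The \emph{critical} and \emph{turning
B-lengths} of \cite{LWZZ25} are
\begin{align*}
 \underline R&=\sup\{R_*>0:\ \rho\equiv\omega\ \text{on}\ (0,R_*]\},\\
 \overline R&=\inf\{R^*\ge\underline R:\ \text{on $(R^*,\infty)$, $\rho$ is
 monotone and omits the value $\omega$}\}.
\end{align*}

\subsection{Types of monodromy}
Let $\M_\lambda(e^{ix})=e^{iP_\lambda(x)}$. We recall why this is a M\"obius
map \cite{F98}. By \eqref{ode}, $z=e^{i\theta}$ solves
$z'=\frac\lambda2(\overline{\Gamma'}z^2-\Gamma')$, and this is the equation
satisfied by $z=p/q$ when
\[
 p'=-\tfrac\lambda2\,\Gamma' q,\qquad q'=-\tfrac\lambda2\,\overline{\Gamma'}p .
\]
This linear system preserves $|p|^2-|q|^2$. So $\M_\lambda$ extends to a
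M\"obius automorphism of the unit disc, depending analytically on $\lambda$.

Such an automorphism, if it is not the identity, has two, one or no fixed
points on $S^1$, and is called \emph{hyperbolic}, \emph{parabolic} or
\emph{elliptic} accordingly. A hyperbolic map has derivative $\ne1$ at both
fixed points. An elliptic map has exactly one fixed point in the open disc,
with derivative $\ne1$ there.

\begin{lem}\label{normal}
Near a parameter at which $\M_\lambda$ is elliptic, there is a real analytic
function $h(\lambda,x)=h_\lambda(x)$, with $\partial_xh>0$ and
$h_\lambda(x+2\pi)=h_\lambda(x)+2\pi$, such that
\begin{equation}\label{conj}
 h_\lambda(P_\lambda(x))=h_\lambda(x)+2\pi\tau(\lambda).
\end{equation}
In particular, $\tau$ is real analytic there.
\end{lem}

\begin{proof}
By the implicit function theorem, the fixed point $z_\lambda$ in the disc
persists and is analytic in $\lambda$. The map
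$z\mapsto(z-z_\lambda)/(1-\bar z_\lambda z)$ conjugates $\M_\lambda$ to a
rotation. Take for $h_\lambda$ its lift $x+2\arg(1-z_\lambda e^{-ix})$. Then
$h_\lambda\circ P_\lambda-h_\lambda$ is constant in $x$. Iterating shows that
the constant is $2\pi\tau(\lambda)$, because $h_\lambda(x)-x$ is bounded.
\end{proof}

\section{Dependence on the bicycle length}

Call a track \emph{based} if it starts and ends at the origin. Any closed track
$\Gamma$ becomes based when we attach a \emph{spoke}: ride straight from $0$ to
$\Gamma(0)$, go around $\Gamma$, and return along the same segment. This
replaces $P_\lambda$ by $S_\lambda^{-1}\circ P_\lambda\circ S_\lambda$, where
$S_\lambda$ is the map associated with the outgoing segment. Since $S_\lambda$
lifts a M\"obius map, neither the type of the monodromy nor the rotation number
changes. The area does not change either, since $a=0$ on the spoke.

The following identity is the key to the proof.

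\begin{lem}\label{variation}
For a based track, put $v(t,x)=\partial_x\theta_\lambda(t,x)>0$. Then, for all
$\lambda$ and $x$,
\begin{equation}\label{key}
 \partial_\lambda P_\lambda(x)
 =\lambda\,\partial_xP_\lambda(x)\int_0^L\frac{a(t)}{v(t,x)}\,dt .
\end{equation}
\end{lem}

\begin{proof}
Write $\e=e^{i\theta}$, $w=\partial_\lambda\theta$ and
$k=\lambda\,\Gamma'\cdot\e$. Differentiating \eqref{ode} in $x$ and in
$\lambda$ gives
\[
 v'=kv,\qquad w'=kw+\Gamma'\wedge\e .
\]
Set $u=w-\Gamma\wedge\e$. As
$(\Gamma\wedge\e)'=\Gamma'\wedge\e+\theta'\,(\Gamma\cdot\e)$, we obtain
\[
 u'-ku=\lambda\big[(\Gamma'\cdot\e)(\Gamma\wedge\e)
 -(\Gamma'\wedge\e)(\Gamma\cdot\e)\big]=\lambda a,
\]
because the bracket is the determinant $\Gamma\wedge\Gamma'$ written in the
frame $(\e,i\e)$. Hence $(u/v)'=\lambda a/v$. The track is based, so $u(0)=0$
and $u(L)=\partial_\lambda P_\lambda(x)$. Integration over $[0,L]$ gives
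\eqref{key}.
\end{proof}

\begin{prop}\label{rate}
For a based track with $a\ge0$, one has
$\dfrac{d\tau}{d\lambda}\ge\dfrac{\lambda\A}{\pi}$ at every $\lambda>0$ for
which $\M_\lambda$ is elliptic.
\end{prop}

\begin{proof}
Take $h$ from Lemma~\ref{normal}. The functions $g=\partial_xh$ and
$f=\partial_\lambda h$ are $2\pi$-periodic in $x$. Differentiating \eqref{conj}
in $x$ gives $(g\circ P_\lambda)\,\partial_xP_\lambda=g$. Differentiating it in
$\lambda$ and inserting \eqref{key}, we therefore get
\[
 2\pi\frac{d\tau}{d\lambda}
 =f(P_\lambda(x))-f(x)+\lambda\int_0^L a(t)\,\frac{g(x)}{v(t,x)}\,dt .
\]
Integrate over the circle against the measure $g\,dx$, which has mass $2\pi$.
This measure is invariant under $P_\lambda$, so the two terms containing $f$
cancel:
\[
 4\pi^2\frac{d\tau}{d\lambda}
 =\lambda\int_0^L a(t)\left(\int_0^{2\pi}\frac{g(x)^2}{v(t,x)}\,dx\right)dt .
\]
For every $t$ we have $\int_0^{2\pi}v\,dx=2\pi=\int_0^{2\pi}g\,dx$. By the
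Cauchy--Schwarz inequality the inner integral is at least $2\pi$. The
right-hand side is thus at least $4\pi\lambda\A$.
\end{proof}

\section{A single transition for star-shaped curves}

A closed track, traversed once, is \emph{star-shaped} about the origin if it
avoids the origin and meets each ray from the origin exactly once. Every convex
closed curve is star-shaped about any interior point, so the conjectures of
\cite{WZ22,BHT24} concern a special case.

Write such a track as $\Gamma=re^{i\varphi}$, with $r$ and $\varphi$ continuous
and piecewise $C^1$. The map $t\mapsto e^{i\varphi(t)}$ is a continuous
bijection from $\R/L\Z$ to $S^1$, so $\varphi$ is monotone and changes by
$\pm2\pi$. Suppose that the sign is $+$, that is, $\Gamma$ runs
counterclockwise. A rotation of the plane only shifts $\theta$ by a constant,
so we may take $\varphi(0)=0$. Now attach the spoke, on which $\varphi$ is
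constant, and keep the same letters for the extended track. We have a based
track with
\begin{equation}\label{star}
 r\ge0,\qquad \varphi'\ge0,\qquad \varphi(0)=0,\qquad \varphi(L)=2\pi .
\end{equation}
In particular $a=r^2\varphi'\ge0$, and $\A>0$.

\begin{lem}\label{barrier}
Under \eqref{star}, $P_\lambda(0)<2\pi$ for every $\lambda\ge0$.
\end{lem}

\begin{proof}
Let $\theta(t)=\theta_\lambda(t,0)$ and $\delta=\varphi-\theta$, so that
$\delta(0)=0$. From $\Gamma'=(r'+ir\varphi')e^{i\varphi}$ we find
$F(t,\varphi)=-\lambda r\varphi'$. Also $F(t,\varphi)-F(t,\theta)=c(t)\delta$,
where $c(t)=\int_0^1\partial_\theta F(t,\theta+s\delta)\,ds$. Thus
$\delta'=c\delta+(1+\lambda r)\varphi'$, and
\[
 2\pi-P_\lambda(0)=\delta(L)
 =\int_0^L e^{\int_t^Lc}\,(1+\lambda r)\,\varphi'\,dt>0 .\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $\Gamma$ be a piecewise $C^1$ star-shaped closed curve, oriented
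counterclockwise and enclosing area $\A$. There is $R_0\in(0,\infty)$ with the
following properties.
\begin{enumerate}
\item For $R<R_0$ the monodromy is hyperbolic and $\rho(R)=1$.
\item For $R=R_0$ the monodromy is parabolic and $\rho(R)=1$.
\item For $R>R_0$ the monodromy is elliptic, $0<\rho(R)<1$, $\rho$ is real
analytic, and
\[
 \rho'(R)\le-\frac{\A}{\pi R^3}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We use the based track \eqref{star}. Consider the angle turned by the frame,
which is $2\pi$-periodic in $x$, and its maximum:
\[
 D_\lambda(x)=P_\lambda(x)-x,\qquad m(\lambda)=\max_xD_\lambda(x).
\]
We have $D_0\equiv0$. Since $a\ge0$ and $\A>0$, Lemma~\ref{variation} gives
$\partial_\lambda D_\lambda(x)>0$ for all $\lambda>0$ and all $x$. Hence $m$ is
continuous and strictly increasing on $[0,\infty)$, with $m(0)=0$.

Fix $\lambda>0$. Then $D_\lambda>0$ everywhere, and $D_\lambda(0)<2\pi$ by
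Lemma~\ref{barrier}. The fixed points of $\M_\lambda$ on $S^1$ correspond to
the solutions of $D_\lambda(x)\in2\pi\Z$, and $x=0$ is not one of them. So
$\M_\lambda$ is not the identity. There are three cases.
\begin{itemize}
\item If $m(\lambda)>2\pi$, the periodic function $D_\lambda-2\pi$ takes both
signs, so it vanishes at least twice in a period. Thus $\M_\lambda$ is
hyperbolic and $\tau(\lambda)=1$.
\item If $m(\lambda)=2\pi$, then at a maximum point of $D_\lambda$ we have
$P_\lambda(x)=x+2\pi$ and $\partial_xP_\lambda(x)=1$. Thus $\M_\lambda$ is
parabolic and $\tau(\lambda)=1$.
\item If $m(\lambda)<2\pi$, then
$0<\min D_\lambda\le2\pi\tau(\lambda)\le m(\lambda)<2\pi$. Thus $\M_\lambda$
is elliptic and $0<\tau(\lambda)<1$. By Lemma~\ref{normal} and
Proposition~\ref{rate}, $\tau$ is analytic near $\lambda$ and
$d\tau/d\lambda\ge\lambda\A/\pi$.
\end{itemize}
The last case cannot hold for all $\lambda>0$, since the bound on
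$d\tau/d\lambda$ would force $\tau$ to exceed $1$. So $m(\lambda_0)=2\pi$ for
exactly one $\lambda_0>0$. Put $R_0=1/\lambda_0$. The three cases are then
$R<R_0$, $R=R_0$ and $R>R_0$, and in the last one
$\rho'(R)=-\lambda^2\,d\tau/d\lambda\le-\A/(\pi R^3)$.
\end{proof}

\begin{cor}\label{coincide}
For a regular $C^1$ star-shaped closed curve of either orientation,
$\underline R=\overline R$. The monodromy is hyperbolic for $R<\underline R$
and elliptic for $R>\underline R$.
\end{cor}

\begin{proof}
Reversing the orientation inverts $P_\lambda$. This preserves the type of the
monodromy and changes the signs of $\rho$ and $\omega$, so we may assume that
$\Gamma$ runs counterclockwise. In $\Gamma'=(r'+ir\varphi')e^{i\varphi}$, the
first factor is a loop in the closed upper half-plane that avoids $0$. Its
winding number is zero, whence $\omega=1$. By Theorem~\ref{main},
$\rho\equiv\omega$ on $(0,R_0]$, while on $(R_0,\infty)$ the function $\rho$ is
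strictly decreasing and less than $\omega$. Therefore
$\underline R=\overline R=R_0$.
\end{proof}

\begin{rmk}
It is also shown in \cite{LWZZ25} that, for an arbitrary closed track, $\rho$
is analytic where it is not an integer and has plateaus only at integer levels.
This too follows from Lemma~\ref{normal}. If $\tau(\lambda)\notin\Z$, then
$\M_\lambda$ has no fixed point on $S^1$, so $\tau$ is analytic near $\lambda$.
Suppose that $\tau\equiv b\notin\Z$ on a maximal nondegenerate interval, with
left endpoint $\lambda_1\ge0$. The rotation number is continuous
\cite[\S11.1]{KH95}, so $\tau(\lambda_1)=b$, and $\lambda_1>0$ because
$\tau(0)=0$. Analyticity at $\lambda_1$ then extends the interval to the left,
a contradiction.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BHT24} G.~Bor, L.~Hern\'andez-Lamoneda and S.~Tabachnikov,
\emph{Bicycle tracks with hyperbolic monodromy -- results and conjectures},
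arXiv:2412.18676.

\bibitem{BLPT20} G.~Bor, M.~Levi, R.~Perline and S.~Tabachnikov,
\emph{Tire tracks and integrable curve evolution},
Int. Math. Res. Not. (2020); arXiv:1705.06314.

\bibitem{B74} P.~Brunovsk\'y,
\emph{Generic properties of the rotation number of one-parameter
diffeomorphisms of the circle}, Czech. Math. J. {\bf 24} (1974), 74--90.

\bibitem{DS83} P.~Deift and B.~Simon,
\emph{Almost periodic Schr\"odinger operators III. The absolutely continuous
spectrum in one dimension}, Comm. Math. Phys. {\bf 90} (1983), 389--411.

\bibitem{F98} R.~L.~Foote,
\emph{Geometry of the Prytz planimeter},
Rep. Math. Phys. {\bf 42} (1998), 249--271; arXiv:math/9808070.

\bibitem{FLT13} R.~L.~Foote, M.~Levi and S.~Tabachnikov,
\emph{Tractrices, bicycle tire tracks, hatchet planimeters, and a 100-year-old
conjecture}, Amer. Math. Monthly {\bf 120} (2013), 199--216.

\bibitem{H77} M.~R.~Herman,
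\emph{Mesure de Lebesgue et nombre de rotation},
Lecture Notes in Math. {\bf 597}, Springer, 1977, 271--293.

\bibitem{KH95} A.~Katok and B.~Hasselblatt,
\emph{Introduction to the Modern Theory of Dynamical Systems},
Cambridge University Press, 1995.

\bibitem{LT09} M.~Levi and S.~Tabachnikov,
\emph{On bicycle tire tracks geometry, hatchet planimeter, Menzin's conjecture,
and oscillation of unicycle tracks},
Experiment. Math. {\bf 18} (2009), 173--186.

\bibitem{LWZZ25} D.~Li, Q.~Wei, M.~Zhang and Z.~Zhou,
\emph{Geometric invariants in bicycle dynamics via the rotation number
approach}, arXiv:2511.06031 (also listed as \emph{Rotation numbers and
geometric invariants in bicycle dynamics}).

\bibitem{WZ22} Q.~Wei and M.~Zhang, preprint (2022), as cited
in~\cite{LWZZ25}.

\end{thebibliography}

\end{document}
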